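\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill \mbox{\raggedright \rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\hfill\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title{A note on martingale-coboundary decomposition \\ for nonuniformly hyperbolic systems \\ via step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Melbourne and Varandas that, for a nonuniformly hyperbolic system with $L^p$ return time, induced H\"older observables have an $L^p$ martingale-coboundary decomposition. The decomposition is obtained as a limit of Gordin decompositions of step functions. This removes the quotienting of the observable and the Lipschitz estimates that go with it.
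\end{abstract}

\section{Introduction} \label{sec-intro}

Let $f:M\to M$ be a system modelled by a Young tower~\cite{Young98,Young99}, with return time $r:Y\to\Z^+$ and uniformly hyperbolic induced map $F=f^r:Y\to Y$. Collapsing stable leaves turns $F$ into a Gibbs-Markov map $\bar F:\bar Y\to\bar Y$, whose transfer operator we call $L$. Limit laws for a H\"older observable $v$ on $M$ can be deduced from a martingale-coboundary decomposition, in the sense of Gordin~\cite{Gordin69}, for the induced observable $V=\sum_{\ell<r}v\circ f^\ell$.

The classical route is to make $V$ cohomologous to a function $\bar V$ on $\bar Y$, following Sinai~\cite{Sinai72} and Bowen~\cite{Bowen75}, and then to sum the series $\sum_{k\ge1}L^k\bar V$. In slowly mixing examples, stable leaves may contract only at returns to $Y$. Then $\bar V$ involves all of the unbounded functions $r\circ F^j$, and the spectral gap of $L$ does not apply to it directly. The following ways around this are known.

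\vspace{1ex}
\noindent(a) Melbourne \& Varandas~\cite{MV16} proved that $r\in L^p$ always gives an $L^p$ decomposition. They expand $\bar V=\sum_j\bar A_j$ and bound each $L^{j+1}\bar A_j$ in a Lipschitz norm, by estimating its increments in two ways and interpolating. A two-parameter summation then yields decay of $L^k\bar V$ in $L^p$.

\vspace{1ex}
\noindent(b) B\'alint \& Gou\"ezel~\cite{BG06}, and later~\cite[Section~6]{MV20}, verify the two-sided form of Gordin's criterion~\cite{Heyde75}. They use Lipschitz regularity of the conditional expectation of $V$ along stable leaves. In~\cite{MV20} this regularity is a hypothesis, and it is not among the hypotheses of~\cite{MV16}.

\vspace{1ex}
\noindent(c) Demers, Melbourne \& Nicol~\cite{DMN20} verify the same criterion on the tower, using the approximations of~\cite{KKM19}; see also Alves, Matias \& Melbourne~\cite{AMM26}. Their passage from $L^1$ to $L^p$ estimates is for bounded observables, whereas $V$ is in general unbounded.

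\vspace{1ex}
This note proves the theorem in~(a), under its original hypotheses, by a shorter argument. There are three steps.
\begin{itemize}
\parskip=-2pt
\item[(i)] {\em Approximate.} The function $V\circ F^n$ is cohomologous to $V$, and is exponentially close in $L^p$ to a step function $\phi_n$ that is constant on $2n$-cylinders.
\item[(ii)] {\em Decompose.} Gordin's series for such a step function converges, and its $L^p$ norm is at most $O(n)$ times that of the function.
\item[(iii)] {\em Pass to the limit.} The difference $\phi_{n+1}-\phi_n\circ F$ is an exponentially small step function, so the decompositions form a Cauchy sequence.
\end{itemize}
No quotiented observable $\bar V$ is constructed, and no projective criterion is used. Above all, the main estimate of~\cite{MV16} (Proposition~3.2 there) disappears. The only Lipschitz bound we need is the usual distortion bound for $\bar F$, which involves neither $v$ nor $r$.

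The ingredients of (i) and (ii) are classical. Replacing $V\circ F^n$ by a function constant on $2n$-cylinders is the standard device for proving decay of correlations~\cite{Bowen75,Young98}, and approximations of this kind underlie~(c). Ibragimov~\cite{Ibragimov62} and Billingsley~\cite[Section~21]{Billingsley68} treat functions of mixing sequences in the same spirit. Step~(ii) is Gordin's construction together with the continued fraction mixing of Gibbs-Markov maps. Our contribution is to combine them through~(iii).

Section~\ref{sec-main} contains the hypotheses and the theorem, and Section~\ref{sec-proof} contains the proof. As in~\cite{MV16}, the proof quotes the spectral gap for Gibbs-Markov maps. Section~\ref{sec-gap}, which may be skipped, replaces this quotation by an elementary argument.

\section{Main result} \label{sec-main}

We work in the setting of~\cite[Section~2]{MV16}. Thus $f$ is a diffeomorphism, with singularities allowed, of a Riemannian manifold $(M,d_M)$. A set $Y\subset M$ carries a countable partition $\{Y_j\}$ and a return time $r:Y\to\Z^+$, constant on each $Y_j$, for which $F=f^r$ maps $Y$ into itself. Write $s(y,y')$ for the first time $n\ge0$ at which $F^ny$ and $F^ny'$ belong to different sets $Y_j$.

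There is a measurable partition of $Y$ into stable leaves $W^s(y)$ which refines $\{Y_j\}$, and a measurable set $W^u\subset Y$ which meets each leaf $W^s(y)$ in exactly one point $\hat y$. Let $\bar Y$ be the space of leaves, with projection $\pi:Y\to\bar Y$ and partition $\alpha=\{\pi Y_j\}$. The hypotheses are as follows.
\begin{itemize}
\item[(A1)] $F(W^s(y))\subset W^s(Fy)$ for every $y\in Y$, so $F$ descends to a map $\bar F:\bar Y\to\bar Y$.
\item[(A2)] For some $C\ge1$ and $\gamma_0\in(0,1)$, and all $j\ge0$ and $0\le\ell\le r(F^jy)$,
\[
d_M(f^\ell F^jy,f^\ell F^jy')\le
\begin{cases} C\gamma_0^j & \text{if $y'\in W^s(y)$,} \\
C\gamma_0^{s(y,y')-j} & \text{if $y,y'\in W^u$.} \end{cases}
\]
\item[(A3)] $F$ preserves an ergodic probability measure $\mu_Y$, and $\bar F$ is a mixing Gibbs-Markov map (see Subsection~\ref{sec-GM}) for the partition $\alpha$ and the measure $\bar\mu=\pi_*\mu_Y$.
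\item[(A4)] $r\in L^1(Y)$.
\end{itemize}

Let $v:M\to\R^d$ be H\"older with exponent $\eta\in(0,1]$ and norm $\|v\|_\eta=|v|_\infty+|v|_\eta$, and set
\[
V:Y\to\R^d,\qquad V(y)=\sum_{\ell=0}^{r(y)-1}v(f^\ell y).
\]
We assume that $\int V\,d\mu_Y=0$. Equivalently, $v$ has mean zero for the $f$-invariant probability measure determined by $\mu_Y$. The transfer operator $L$ of $\bar F$ is characterised by $\int L\phi\,\psi\,d\bar\mu=\int\phi\,\psi\circ\bar F\,d\bar\mu$ for $\phi\in L^1$, $\psi\in L^\infty$, and acts componentwise on $\R^d$-valued functions.

\begin{thm}[{\cite[Theorem~2.3]{MV16}}] \label{thm-main}
Let $1\le p\le\infty$ and assume that $r\in L^p(Y)$. There are functions $\bar m\in L^p(\bar Y)$ and $\chi\in L^p(Y)$ satisfying
\begin{itemize}
\parskip=-2pt
\item[(a)] $V=\bar m\circ\pi+\chi\circ F-\chi$,
\item[(b)] $L\bar m=0$.
\end{itemize}
\end{thm}

\begin{rmk}
For $p\ge2$, the central limit theorem for $v$ and its functional and iterated versions are derived from this statement in~\cite[Section~2]{MV16}. Those derivations, and the examples in~\cite[Section~4]{MV16}, do not depend on how the theorem is proved.
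\end{rmk}

\section{Proof of the main theorem} \label{sec-proof}

Subsections~\ref{sec-approx},~\ref{sec-GM} and~\ref{sec-limit} carry out steps (i), (ii) and (iii) respectively. We identify a function $\phi$ on $\bar Y$ with its lift $\phi\circ\pi$. This preserves integrals and $L^p$ norms, and identifies $\phi\circ\bar F$ with $\phi\circ F$.

The elements of $\alpha_n=\bigvee_{j=0}^{n-1}\bar F^{-j}\alpha$ are called $n$-cylinders; those of measure zero are ignored. A {\em step function of depth $n$} is a function $\bar Y\to\R^d$, possibly unbounded, that is constant on each $n$-cylinder. It is then also a step function of every greater depth.

\subsection{The approximation step} \label{sec-approx}

Since $|V|\le|v|_\infty r$, we have $V\in L^p$. Put $\phi_0=0$. For $n\ge1$, let $\phi_n$ be the step function of depth $2n$ whose value on $a\in\alpha_{2n}$ is the $\mu_Y$-average of $V\circ F^n$ over $\pi^{-1}a$. Then $\phi_n$ lies in $L^p$ and has mean zero. Define
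\[
R_n=V\circ F^n-\phi_n,\qquad \gamma=\gamma_0^\eta.
\]

\begin{prop} \label{prop-approx}
$|R_n|_p\le 3C\|v\|_\eta|r|_p\,\gamma^n$ for all $n\ge0$.
\end{prop}

\begin{proof}
The case $n=0$ is clear. Let $n\ge1$ and $y,y'\in\pi^{-1}a$ where $a\in\alpha_{2n}$. The points $\hat y,\hat y'$ also lie in $\pi^{-1}a$. Hence $s(\hat y,\hat y')\ge2n$, and $r\circ F^n$ takes the same value at all four points. Applying (A2) to the pairs $(y,\hat y)$, $(\hat y,\hat y')$ and $(\hat y',y')$ gives $d_M(f^\ell F^ny,f^\ell F^ny')\le3C\gamma_0^n$ for $0\le\ell<r(F^ny)$. Therefore
\[
|V(F^ny)-V(F^ny')|\le 3C|v|_\eta\,\gamma^n\,r(F^ny).
\]
Average over $y'$, take the $L^p$ norm in $y$, and use $|r\circ F^n|_p=|r|_p$.
\end{proof}

\subsection{Gibbs-Markov maps} \label{sec-GM}

To say that $\bar F$ is Gibbs-Markov means the following. The partition $\alpha$ separates orbits, each $a\in\alpha$ is mapped bijectively onto a union of elements of $\alpha$, and $\inf_{a\in\alpha}\bar\mu(\bar Fa)>0$. Moreover, for some $\theta\in(0,1)$, the logarithm of $g=d\bar\mu/d(\bar\mu\circ\bar F)$ is Lipschitz on each $a\in\alpha$, uniformly in $a$, for the metric $d_\theta=\theta^s$. Let $\|\cdot\|_\theta$ be the sum of the supremum norm and the $d_\theta$-Lipschitz constant.

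Invariance of $\bar\mu$ implies that $L$ is a positive operator which preserves integrals, is a contraction on each $L^p$, and satisfies $L(\phi\circ\bar F)=\phi$. We also use two standard facts~\cite[Section~1]{AD01}.

\vspace{1ex}
\noindent{\em Bounded distortion.} There is a constant $C_1\ge1$ such that for all $n\ge1$ and $a\in\alpha_n$,
\begin{equation} \label{eq-dist}
\|L^n1_a\|_\theta\le C_1\bar\mu(a)
\qquad\text{and}\qquad
L^n1_a\ge C_1^{-1}\bar\mu(a)1_{\bar F^na}.
\end{equation}
Indeed, $L^n1_a$ vanishes off $\bar F^na$, and on $\bar F^na$ it equals $\prod_{j<n}g\circ\bar F^j$ evaluated at the preimage in $a$. Summing a geometric series shows that its logarithm is Lipschitz on $\bar F^na$, uniformly in $n$ and $a$. Its integral is $\bar\mu(a)$, and $\bar F^na$ is a union of elements of $\alpha$ with measure bounded below, so~\eqref{eq-dist} follows.

\vspace{1ex}
\noindent{\em Spectral gap.} Since $\bar F$ is mixing, there are constants $C_2>0$, $\tau\in(0,1)$ such that
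\begin{equation} \label{eq-gap}
\|L^k\psi\|_\theta\le C_2\tau^k\|\psi\|_\theta
\qquad\text{for all $k\ge1$ and all Lipschitz $\psi$ with mean zero.}
\end{equation}

\begin{lemma} \label{lem-step}
There is a constant $K$ such that, for every $n\ge1$ and every mean zero step function $\phi\in L^p$ of depth $n$,
\[
\sum_{k\ge1}|L^k\phi|_p\le(n+K)|\phi|_p.
\]
\end{lemma}

\begin{proof}
Each of the first $n$ terms is at most $|\phi|_p$. For $k\ge n$ we can write $\phi=\sum_{a\in\alpha_k}\phi(a)1_a$, so by~\eqref{eq-dist},
\begin{equation} \label{eq-Lip}
\|L^k\phi\|_\theta\le C_1\sum_{a\in\alpha_k}|\phi(a)|\,\bar\mu(a)=C_1|\phi|_1.
\end{equation}
Applying~\eqref{eq-gap} to $\psi=L^n\phi$ gives a constant $K$, independent of $n$ and $\phi$, with
\begin{equation} \label{eq-tail}
\sum_{k>n}|L^k\phi|_\infty\le K|\phi|_1.
\end{equation}
Finally, $|\cdot|_1\le|\cdot|_p\le|\cdot|_\infty$.
\end{proof}

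\subsection{Completion of the proof} \label{sec-limit}

By Lemma~\ref{lem-step}, Gordin's series $G\phi=\sum_{k\ge1}L^k\phi$ defines a linear map from the mean zero step functions in $L^p$ to $L^p(\bar Y)$. Shifting the index of summation gives
\begin{equation} \label{eq-G}
L(\phi+G\phi)=G\phi,\qquad G(\phi\circ F)=\phi+G\phi.
\end{equation}

\begin{pfof}{Theorem~\ref{thm-main}}
For $n\ge0$, define $\bar m_n\in L^p(\bar Y)$ and $\chi_n\in L^p(Y)$ by
\[
\bar m_n=\phi_n+G\phi_n-(G\phi_n)\circ F,\qquad
\chi_n=G\phi_n-\sum_{j=0}^{n-1}V\circ F^j.
\]
The first identity in~\eqref{eq-G} gives $L\bar m_n=0$. Since the Birkhoff sum telescopes,
\begin{equation} \label{eq-n}
V=\bar m_n+\chi_n\circ F-\chi_n+R_n.
\end{equation}
The second identity in~\eqref{eq-G} gives
\[
\chi_{n+1}-\chi_n=G\phi_{n+1}-G\phi_n-V\circ F^n=G(\phi_{n+1}-\phi_n\circ F)-R_n.
\]
Here $\phi_{n+1}-\phi_n\circ F$ is a mean zero step function of depth $2n+2$, and it equals $R_n\circ F-R_{n+1}$. So by Lemma~\ref{lem-step},
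\begin{equation} \label{eq-Cauchy}
|\chi_{n+1}-\chi_n|_p\le(2n+2+K)\bigl(|R_n|_p+|R_{n+1}|_p\bigr)+|R_n|_p.
\end{equation}
This is summable by Proposition~\ref{prop-approx}, so $\chi_n$ converges to some $\chi$ in $L^p(Y)$. Since $R_n\to0$ in $L^p$, equation~\eqref{eq-n} shows that $\bar m_n$ converges to $V-\chi\circ F+\chi$. The limit lies in $L^p(\bar Y)\cap\ker L$, because this is a closed subspace of $L^p(Y)$. Calling it $\bar m$, we obtain (a) and~(b).
\end{pfof}

\begin{rmk}
(i) Since $\chi_0=0$, summing~\eqref{eq-Cauchy} gives $|\chi|_p+|\bar m|_p\le C'\|v\|_\eta|r|_p$, where $C'$ depends neither on $v$ nor on $p$.

\noindent(ii) Subsection~\ref{sec-limit} applies to every mean zero $V\in L^p(Y)$ for which $\sum_n n|R_n|_p<\infty$. For example, in Theorem~\ref{thm-main} it is enough that $v$ be bounded with modulus of continuity $O(|\log t|^{-q})$ as $t\to0$, for some $q>2$. The proof of Proposition~\ref{prop-approx} then gives $|R_n|_p=O(n^{-q})$.
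\end{rmk}

\section{Avoiding the spectral gap} \label{sec-gap}

The spectral gap was used only to obtain~\eqref{eq-tail}. Here we deduce~\eqref{eq-tail} from~\eqref{eq-dist} and mixing, so that Theorem~\ref{thm-main} is proved directly from the definitions. The argument is the classical minorisation method, which goes back to Doeblin \& Fortet~\cite{DF37}.

\begin{prop} \label{prop-minor}
There exist $N\ge1$ and $c\in(0,1)$ such that $L^{j+N}1_a\ge c\bar\mu(a)$ for all $j\ge1$ and $a\in\alpha_j$.
\end{prop}

\begin{proof}
Let $B$ be a finite union of elements of $\alpha$ with $C_1\bar\mu(\bar Y\setminus B)\le\frac12$. By~\eqref{eq-dist}, $L1_{\bar Y\setminus B}\le\frac12$, so $L1_B\ge\frac12$.

By mixing, there is an $N\ge2$ such that $\bar\mu(b\cap\bar F^{-(N-1)}b')>0$ for all elements $b,b'\subset B$ of $\alpha$. Then $b$ contains an $(N-1)$-cylinder whose image under $\bar F^{N-1}$ contains $b'$. There are finitely many pairs $b,b'$, so~\eqref{eq-dist} provides an $\epsilon\in(0,1)$ with $L^{N-1}1_b\ge\epsilon1_B$ for each such $b$. Hence $L^N1_b\ge\epsilon/2$.

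Now let $a\in\alpha_j$. We have $\bar\mu(a)=\int L^j1_a\,d\bar\mu\le C_1\bar\mu(a)\bar\mu(\bar F^ja)$, so $\bar\mu(\bar F^ja)>\bar\mu(\bar Y\setminus B)$. Thus $\bar F^ja$ contains one of the elements $b\subset B$, and $L^j1_a\ge C_1^{-1}\bar\mu(a)1_b$. Apply $L^N$ and take $c=\epsilon/(2C_1)$.
\end{proof}

\begin{pfof}{\eqref{eq-tail}}
If $\psi$ is a bounded mean zero step function of depth $j$, then
\[
L^{j+N}\psi=\sum_{a\in\alpha_j}\psi(a)\bigl(L^{j+N}1_a-c\bar\mu(a)\bigr).
\]
The weights are nonnegative and sum to $1-c$, so $|L^{j+N}\psi|_\infty\le(1-c)|\psi|_\infty$.

Let $\phi$ be as in Lemma~\ref{lem-step}, normalised so that $|\phi|_1=1$, and set $t_k=|L^k\phi|_\infty$ for $k\ge n$. This sequence is nonincreasing, and $t_n\le C_1$ by~\eqref{eq-Lip}. Take $\psi$ to be the average of $L^k\phi$ over $j$-cylinders. Then $\psi$ has mean zero, $|\psi|_\infty\le t_k$, and $|L^k\phi-\psi|_\infty\le C_1\theta^j$ by~\eqref{eq-Lip}. Therefore
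\[
t_{k+j+N}\le(1-c)t_k+C_1\theta^j\qquad\text{for all $k\ge n$, $j\ge1$.}
\]
Using this $j$ times, starting from $k=n$, gives $t_{n+j(j+N)}\le C_1\bigl((1-c)^j+j\theta^j\bigr)$. By monotonicity,
\[
\sum_{k\ge n}t_k\le C_1\sum_{j\ge0}(2j+1+N)\bigl((1-c)^j+j\theta^j\bigr).
\]
The right-hand side is finite and independent of $n$ and $\phi$.
\end{pfof}

\end{document}
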